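\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{An elementary proof of uniqueness for time-dependent\\ potentials in a hyperbolic inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Salazar's theorem that the Dirichlet to Neumann map of the relativistic Schr\"odinger equation on $\R\times\Omega$ determines the time-dependent vector and scalar potentials up to a gauge transform. Two calculus arguments replace the Fourier analysis of the light ray transform. Differentiation in the direction of the ray settles the scalar case, and an average over rotations reduces the vector case to it. No condition is imposed on the potentials as $|t|\to\infty$, and they need not be determined at the boundary beforehand.
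\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^n$ is a bounded domain with smooth boundary, $n\ge2$, and $Q=\R\times\Omega$, $\Sigma=\R\times\partial\Omega$. We study the operator
\[
L=L(\A,V)=(-i\partial_t+A_0)^2-\sum_{j=1}^n(-i\partial_{x_j}+A_j)^2+V .
\]
The vector potential $\A=(A_0,A)=(A_0,A_1,\dots,A_n)$ and the scalar potential $V$ are smooth complex valued functions of $z=(t,x)\in\R^{1+n}$. Given $f\in C_0^\infty(\Sigma)$, let $u$ solve
\begin{equation}\label{ibvp}
Lu=0\ \text{ in }Q,\qquad u|_\Sigma=f,\qquad u=0\ \text{ for }t\ll0 .
\end{equation}
With $\nu$ the outer unit normal, the \emph{Dirichlet to Neumann map} is
\[
\Lambda f=(\partial_\nu+i\nu\cdot A)u\,\big|_\Sigma ,
\]
and the question is how much $\Lambda$ says about $\A$ and $V$.

For $\A=0$, uniqueness goes back to Stefanov \cite{St89} and to Ramm and Sj\"ostrand \cite{RS}. Eskin \cite{E07} treated coefficients that are analytic in time. Salazar \cite{Sa} removed analyticity and showed that $\Lambda$ determines $(\A,V)$ up to gauge, for potentials of at most polynomial growth in $t$. He uses a boundary argument from \cite{E08} to place the supports inside the cylinder, and geometric optics to pass to integrals over light rays. The central step \cite[Theorems 6.1--6.3]{Sa} is to show that a field whose light ray integrals vanish is a gradient. It rests on the Fourier slice theorem, the theorems of Hartogs and Paley--Wiener, and, for growing potentials, the restriction of distributions to hyperplanes.

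Later work gave other proofs of this step. For fields compactly supported in time as well as space, one can apply the slice theorem and analytic continuation to the curl \cite[Section 3]{Ra}, or reduce to the injectivity of the spatial ray transform by a Fourier transform in $t$ \cite{FIKO,FIO}. These arguments integrate over all times, so they do not apply as they stand to growing potentials. Stefanov \cite{St17} dispensed with growth conditions for functions by analytic microlocal analysis, and RabieniaHaratbar \cite{Ra} adapted that method to vector fields.

Our proof of the central step uses only differentiation under the integral sign, Green's theorem in the plane and the Weierstrass approximation theorem. Every integral is taken over a bounded set, so a single argument covers all rates of growth. It also applies to discontinuous fields. We can therefore extend the difference of the potentials by zero, and need no boundary determination. The stability estimate and the results on obstacles in \cite{Sa} are not considered here.

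The ingredients have the following origins. The induction on moments in Lemma \ref{scalar} is modelled on Strichartz's proof \cite{Str} of the support theorem for the Radon transform. The identity behind it also appears for light rays in \cite[Section 3.1]{BMS}, where the higher moments are part of the data and the scalar case is settled by Fourier analysis. The point here is that bounded spatial support makes the higher moments vanish automatically. Averaging over rotations about an arbitrary centre is a device of Helgason \cite[Chapter I]{He}, and the parity argument in Lemma \ref{curl} was suggested by the range conditions of Kuchment and L'vin \cite{KL}. We have not seen these two lemmas proved in this way elsewhere. Sections \ref{gauge}--\ref{green} and Lemma \ref{chords} are a streamlined form of the standard reduction \cite{RaSy,RS,Sa}, included to make the proof complete.

Section \ref{gauge} recalls gauge equivalence. Sections \ref{go} and \ref{green} supply special solutions and an integral identity, from which Section \ref{xray} extracts the light ray integrals. Section \ref{main} contains the new argument and the uniqueness theorem. Its first three results use nothing from the earlier sections except the definition (\ref{defP}) and the remarks following it.

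\section{Gauge equivalence}\label{gauge}

\begin{defn}
The pairs $(\A,V)$ and $(\A',V')$ are \emph{gauge equivalent} if, on $\overline Q$,
\[
\A'=\A-ig^{-1}\nabla_{t,x}g,\qquad V'=V
\]
for some nowhere vanishing $g\in C^\infty(\overline Q)$ with $g|_\Sigma=1$.
\end{defn}

\begin{prop}\label{invariance}
Gauge equivalent pairs have the same Dirichlet to Neumann map.
\end{prop}

\begin{proof}
With $x_0=t$ we have $-i\partial_{x_j}+A_j'=g^{-1}(-i\partial_{x_j}+A_j)g$ for $0\le j\le n$. So if $u$ solves (\ref{ibvp}) for the first pair, then $g^{-1}u$ solves it for the second, and $\Lambda'f=g^{-1}\Lambda f=\Lambda f$.
\end{proof}

Our aim is the converse, Theorem \ref{uniqueness}.

\section{Geometric optics}\label{go}

The only fact about hyperbolic equations that we quote is the well-posedness of the mixed problem \cite[Section 24.1]{Ho}. Let $T_1<T_2$ and $Q'=(T_1,T_2)\times\Omega$. \emph{If $h\in C^\infty(\overline Q)$ and $f\in C^\infty(\Sigma)$ vanish for $t\le T_1$, there is a unique $u\in C^\infty(\overline Q)$ vanishing for $t\le T_1$ with $Lu=h$ and $u|_\Sigma=f$. When $f=0$,}
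\begin{equation}\label{energy}
\|u\|_{H^1(Q')}\le C\|h\|_{L^2(Q')},
\end{equation}
\emph{with $C$ independent of $h$.} Reversing time gives the same statement with $t\ge T_2$ in place of $t\le T_1$.

For $\omega\in S^{n-1}$ we always write
\[
\theta=(1,\omega),\qquad \partial_\theta=\partial_t+\omega\cdot\nabla_x,\qquad p=t-\omega\cdot x .
\]
Expanding the squares in $L$ gives, for $k\in\R$ and smooth $a$,
\begin{equation}\label{conj}
L(e^{ikp}a)=e^{ikp}\big(2k(-i\partial_\theta+\theta\cdot\A)a+La\big).
\end{equation}
Put $\psi(z)=\int_{-t}^0\theta\cdot\A(z+s\theta)\dd s$, so that $\partial_\theta\psi=\theta\cdot\A$. A \emph{profile} is a compactly supported $\chi\in C^\infty(\overline Q)$ with $\partial_\theta\chi=0$.

\begin{lemma}\label{solutions}
Let $\chi$ be a profile supported in $T_1<t<T_2$. For $k\in\R$ the equation $Lu=0$ has a smooth solution $u=e^{ikp-i\psi}\chi+r_k$ on $\overline Q$, where $r_k$ vanishes on $\Sigma$ and for $t\le T_1$, and
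\[
\|r_k\|_{H^1(Q')}=O(1),\qquad \|r_k\|_{L^2(Q')}\to0\qquad\text{as }|k|\to\infty .
\]
The same holds with $t\ge T_2$ in place of $t\le T_1$.
\end{lemma}

\begin{proof}
By (\ref{conj}) we must solve $Lr_k=-e^{ikp}L(e^{-i\psi}\chi)$ with zero data. The right side is bounded in $L^2(Q')$, and it tends weakly to zero by the Riemann--Lebesgue lemma. By (\ref{energy}) the solution operator extends to a bounded map $L^2(Q')\to H^1(Q')$. As a map into $L^2(Q')$ it is compact, by Rellich's theorem.
\end{proof}

\section{Green's formula}\label{green}

In this section and the next, $L_j=L(\A^{(j)},V^{(j)})$, $j=1,2$, are two operators with $\Lambda_1=\Lambda_2$, and
\[
\A=(A_0,A)=\A^{(2)}-\A^{(1)},\qquad V=V^{(2)}-V^{(1)} .
\]
The formal transpose of $L_2$ is $L_2^{\top}=L(-\A^{(2)},V^{(2)})$.

\begin{lemma}
Let $u$ solve (\ref{ibvp}) for $L_1$, with $f\in C_0^\infty(\Sigma)$. Let $v\in C^\infty(\overline Q)$ satisfy $L_2^\top v=0$ and vanish for $t\gg0$. Then
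\begin{equation}\label{identity}
\int_Q v\,(L_2-L_1)u=i\int_\Sigma(\nu\cdot A)\,uv .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_2$ solve (\ref{ibvp}) for $L_2$ with the same $f$, and put $w=u-u_2$. Then $L_2w=(L_2-L_1)u$ and $w|_\Sigma=0$, while $\Lambda_1f=\Lambda_2f$ says that $\partial_\nu w=i(\nu\cdot A)u$ on $\Sigma$. The supports of $v$ and $w$ have compact intersection, so integration by parts gives $\int_Q(vL_2w-wL_2^\top v)=\int_\Sigma v\,\partial_\nu w$. This is (\ref{identity}).
\end{proof}

\section{X-ray transform}\label{xray}

A \emph{light ray} is a line $s\mapsto z+s\theta$. For a function $f$ and a field $\mathcal F$ on $\R^{1+n}$ that are Borel, locally bounded and zero for large $|x|$, set
\begin{equation}\label{defP}
\PP f(z;\omega)=\int_\R f(z+s\theta)\dd s,\qquad
\PP\mathcal F(z;\omega)=\int_\R\theta\cdot\mathcal F(z+s\theta)\dd s .
\end{equation}
We write $\PP f=0$ if $\PP f(\,\cdot\,;\omega)$ vanishes almost everywhere for each $\omega$, and likewise for fields. By Fubini's theorem, mollification in $z$ preserves this property.

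Call a light ray \emph{transversal} if it is nowhere tangent to $\Sigma$. Sard's theorem, applied to the orthogonal projection $\partial\Omega\to\omega^\perp$, shows that almost every ray of a given direction is transversal. Such a ray meets $\overline Q$ in finitely many disjoint compact segments, which we call \emph{chords}.

\begin{lemma}\label{chords}
For every chord $\gamma$ we have $\int_\gamma\theta\cdot\A\dd s\in2\pi\mathbb Z$. If $\A=0$, then $\int_\gamma V\dd s=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be a profile for the direction of $\gamma$. Let $\psi_j$ be the function $\psi$ belonging to $\A^{(j)}$, and now put $\psi=\psi_2-\psi_1$. Lemma \ref{solutions}, applied forward to $L_1$ and backward to $L_2^\top$, gives solutions
\[
u=e^{ikp-i\psi_1}\chi+r_k,\qquad v=e^{-ikp+i\psi_2}\chi+r_k'
\]
to which (\ref{identity}) applies. The right side of (\ref{identity}) does not depend on $k$. Since $L_2-L_1$ has order at most one, (\ref{conj}) gives
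\[
(L_2-L_1)u=2k(\theta\cdot\A)e^{ikp-i\psi_1}\chi+O(1)\quad\text{in }L^2(Q').
\]
Divide (\ref{identity}) by $2k$ and let $k\to\infty$. We obtain
\begin{equation}\label{weak}
\int_Qh\chi^2=0,\qquad h=(\theta\cdot\A)e^{i\psi}=-i\partial_\theta e^{i\psi}.
\end{equation}
If $\A=0$, then (\ref{identity}) reads $\int_QVuv=0$, and the limit gives (\ref{weak}) with $h=V$.

In both cases it remains to show that $\int_\gamma h\dd s=0$. Write $\gamma=\{z+s\theta:0\le s\le l\}$ and consider the tube
\[
\{z+(0,y)+s\theta:\ |y|\le\delta,\ -\varepsilon\le s\le l+\varepsilon\}.
\]
Choose $\varepsilon>0$ so that its axis meets $\overline Q$ only in $\gamma$, and then $\delta>0$ so that its two ends miss $\overline Q$. Any smooth real function $\chi(y)$ supported in $|y|<\delta$, extended by zero off the tube, is a profile. The integral of $1_Qh$ along a line of the tube is continuous at $y=0$, by dominated convergence. Letting $\chi^2$ run through an approximate identity in (\ref{weak}) gives $\int_\gamma h\dd s=0$.
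\end{proof}

To remove the multiples of $2\pi$ we slide the ray out of the cylinder. A little care is needed because $\partial\Omega$ may contain line segments.

\begin{lemma}\label{zero}
$\PP(1_Q\A)=0$.
\end{lemma}

\begin{proof}
Put $I=\PP(1_Q\A)$, and call a ray \emph{regular} if it meets $\Sigma$ in a set of length zero. By dominated convergence, $I(z;\omega)$ is jointly continuous at every regular ray. Transversal rays are dense, so Lemma \ref{chords} gives $I\in2\pi\mathbb Z$ at every regular ray. As transversal rays are regular, it is enough to show that the zeros of $I$ are dense.

Let $\Pi\subset\R^n$ be a two-dimensional plane for which $\Pi\cap\partial\Omega$ has finite length. For $n=2$ this is automatic. For $n\ge3$ it holds for almost every translate of any given plane, by Sard's theorem for the projection of $\partial\Omega$ along that plane. Distinct lines share at most one point, so only countably many lines of $\Pi$ meet $\partial\Omega$ in positive length. If $\omega$ is parallel to $\Pi$ but to none of these lines, then $I(\,\cdot\,;\omega)$ is a continuous map $\R\times\Pi\to2\pi\mathbb Z$. It vanishes on rays that miss $Q$, hence identically. The rays obtained in this way are dense.
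\end{proof}

\section{The main theorem}\label{main}

We first find the kernel of $\PP$. Up to and including Theorem \ref{kernel}, $f$ and $\A=(A_0,A)$ denote an arbitrary function and field on $\R^{1+n}$ that are Borel, locally bounded and zero for $|x|\ge R$.

\begin{lemma}\label{scalar}
If $\PP f=0$, then $f=0$ almost everywhere.
\end{lemma}

\begin{proof}
After mollifying and enlarging $R$, we may take $f$ smooth. Consider the moments
\[
M_m(t,x;\omega)=\int_\R s^mf(t+s,x+s\omega)\dd s .
\]
We know that $M_0\equiv0$. Suppose that $M_m\equiv0$. Given $\omega$, choose a unit vector $\eta\perp\omega$. Then
\[
0=\frac{\mathrm d}{\mathrm d\alpha}\Big|_{\alpha=0}M_m(t,x;\omega\cos\alpha+\eta\sin\alpha)
=\eta\cdot\nabla_xM_{m+1}(t,x;\omega).
\]
So $M_{m+1}$ is constant in the direction $\eta$. It vanishes when $x\cdot\eta>R$, hence everywhere. By induction, the compactly supported function $s\mapsto f(t+s,x+s\omega)$ is orthogonal to all polynomials. By the Weierstrass theorem it is zero.
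\end{proof}

The vector case follows by applying this lemma to the mean magnetic field over discs.

\begin{lemma}\label{curl}
If $\A$ is smooth and $\PP\A=0$, then $\partial_{x_j}A_l=\partial_{x_l}A_j$ for $1\le j<l\le n$.
\end{lemma}

\begin{proof}
Move any given point of $\R^n$ to the origin, enlarging $R$, and use only the rays over the $(x_j,x_l)$-plane. It then suffices to show, for $n=2$, that $B=\partial_{x_1}A_2-\partial_{x_2}A_1$ vanishes at $x=0$. Write $x^\perp=(-x_2,x_1)$ and define the smooth function
\[
b(t,x)=\int_{|w|<1}B(t,w_1x+w_2x^\perp)\dd w .
\]
For $r=|x|>0$, a change of variables and Green's theorem give
\begin{equation}\label{circulation}
b(t,x)=\frac1{r^2}\int_{|\xi|<r}B(t,\xi)\dd\xi=\frac1{r^2}\oint_{|\xi|=r}A(t,\xi)\cdot\mathrm d\xi .
\end{equation}
Thus $b$ is radial in $x$ and vanishes for $|x|\ge R$.

Let $\omega=(\cos\alpha,\sin\alpha)$ and $\xi=s\omega+y\omega^\perp$, with $y\ne0$ and $r^2=s^2+y^2$. As $\alpha$ runs over $[0,2\pi]$, the point $\xi$ goes once around the circle of radius $r$, with $\mathrm d\xi=\xi^\perp\mathrm d\alpha$. Since $r^2\omega=s\xi-y\xi^\perp$, (\ref{circulation}) gives
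\begin{multline*}
\int_0^{2\pi}(A_0+\omega\cdot A)(t+s,\xi)\dd\alpha\\
=\int_0^{2\pi}\Big(A_0+\frac{s}{r^2}\,\xi\cdot A\Big)(t+s,\xi)\dd\alpha
\;-\;y\,b\big(t+s,(s,y)\big).
\end{multline*}
The first term on the right is an integral over the whole circle, so it depends on $y$ only through $r$ and is even in $y$. The second term is odd in $y$. The integral of the left side over $s\in\R$ is $\int_0^{2\pi}\PP\A(t,y\omega^\perp;\omega)\dd\alpha=0$. Taking the odd part, we find
\[
\int_\R b\big(t+s,(s,y)\big)\dd s=0
\]
for all $t$ and all $y\ne0$, and by continuity for $y=0$. As $b$ is radial, this says that $\PP b=0$. By Lemma \ref{scalar}, $\pi B(t,0)=b(t,0)=0$.
\end{proof}

\begin{thm}\label{kernel}
Suppose that $\PP\A=0$, and let
\[
\varphi(t,x)=\int_{-\infty}^0A_1(t,x+se_1)\dd s,\qquad e_1=(1,0,\dots,0)\in\R^n .
\]
Then, in the sense of distributions,
\begin{itemize}
\item[i)] $\A=\nabla_{t,x}\varphi$, and
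\item[ii)] $\operatorname{supp}\varphi\subset\R\times\{|x|\le R\}$.
\end{itemize}
If $\A$ is smooth, so is $\varphi$, and for every multi-index $\beta$ and every $t$,
\begin{equation}\label{bound}
\sup_x|\partial_{t,x}^\beta\varphi(t,x)|\le2R\,\sup_x|\partial_{t,x}^\beta A_1(t,x)| .
\end{equation}
\end{thm}

\begin{proof}
First let $\A$ be smooth. Smoothness of $\varphi$ and (\ref{bound}) are clear from the formula, and Lemma \ref{curl} gives
\[
\partial_{x_j}\varphi=\int_{-\infty}^0\partial_{x_1}A_j(t,x+se_1)\dd s=A_j,\qquad 1\le j\le n .
\]
So $\varphi(t,\cdot)$ is constant on the connected set $\{|x|>R\}$. It is zero for $x_1<-R$, which proves ii). It follows that $\PP(\nabla_{t,x}\varphi)=0$. Since $\A-\nabla_{t,x}\varphi=(A_0-\partial_t\varphi,0,\dots,0)$, we get $\PP(A_0-\partial_t\varphi)=0$, and Lemma \ref{scalar} completes the proof of i).

The map $\A\mapsto\varphi$ commutes with mollification, so the general case follows by passing to the limit.
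\end{proof}

By (\ref{bound}), exponential or rapid decay in $t$ passes from $\A$ to $\varphi$. Theorem \ref{kernel} therefore contains all three of \cite[Theorems 6.1--6.3]{Sa}. We now return to the inverse problem.

\begin{thm}\label{uniqueness}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, and let $(\A^{(j)},V^{(j)})$, $j=1,2$, be smooth complex valued potentials. If $\Lambda_1f=\Lambda_2f$ for all $f\in C_0^\infty(\Sigma)$, then the two pairs are gauge equivalent, with a gauge of the form $g=e^{i\varphi}$, $\varphi\in C^\infty(\overline Q)$.
\end{thm}

\begin{proof}
By Lemma \ref{zero} and Theorem \ref{kernel},
\[
1_Q\,(\A^{(2)}-\A^{(1)})=\nabla_{t,x}\varphi\quad\text{on }\R^{1+n},
\]
with $\varphi=0$ for large $|x|$. This gradient is locally bounded, so we may take $\varphi$ continuous. Then $\varphi$ is smooth on $\overline Q$ and locally constant off $\overline Q$.

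Along a transversal ray, $\varphi$ starts from $0$ and changes only on the chords, each time by a multiple of $2\pi$ (Lemma \ref{chords}). Hence $g=e^{i\varphi}$ equals $1$ almost everywhere off $\overline Q$, and by continuity $g|_\Sigma=1$. On $\overline Q$ we have $\A^{(2)}=\A^{(1)}-ig^{-1}\nabla_{t,x}g$.

By Proposition \ref{invariance}, the pairs $(\A^{(2)},V^{(1)})$ and $(\A^{(2)},V^{(2)})$ now have the same Dirichlet to Neumann map. Apply Lemma \ref{chords} to them and sum over the chords of each transversal ray. This gives $\PP\big(1_Q(V^{(2)}-V^{(1)})\big)=0$, so $V^{(1)}=V^{(2)}$ on $\overline Q$ by Lemma \ref{scalar}.
\end{proof}

\end{document}
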